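# Chaos in Three-dimensional Higher Spin Gravity to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the out-of-time-ordered correlator of $SL(N)$ Chern-Simons higher spin gravity to all orders in $1/c$, for every $N$ and for light probes with arbitrary higher spin charges. From the exchange relation of dressed bi-locals, we decompose it into terms labelled by representations of $sl(N)$. Only one growing term has an amplitude of order $1/c$. Its Lyapunov exponent is exactly $\frac{2\pi}{\beta}(N-1+Nb^2)$, where $b^2=N(N^2-1)/c+\cdots$. We also obtain in closed form the fastest growing term at every order in $1/c$. It shows that probes without higher spin charge, which see only the graviton at order $1/c$, still scramble at the time $\frac{\beta}{2\pi(N-1)}\log c$. We extend the closed form to Wilson lines in primary microstates of charged higher spin black holes, where the Lyapunov exponent is the difference between the extreme eigenvalues of the connection.

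## 1 Introduction

The out-of-time-ordered correlator (OTOC) measures how a small perturbation spreads through a thermal system [1, 2]. In a theory with large central charge $c$, it first departs from its factorized value by a term $e^{\lambda_Lt}/c$. In unitary theories the Lyapunov exponent obeys $\lambda_L\le 2\pi/\beta$ [3], and Einstein gravity saturates this bound. Near the scrambling time all orders in $1/c$ become comparable and must be summed.

For Einstein gravity in AdS$_3$ the higher orders are understood. The exponent is corrected to $\frac{2\pi}{\beta}(1+\frac{12}{c}+\cdots)$ [4], and the fastest growing terms sum to a confluent hypergeometric function [5], which also appears in the Schwarzian theory [6].

Much less is known for $SL(N)$ higher spin gravity. Perlmutter [7] found $\lambda_L=\frac{2\pi}{\beta}(N-1)$, in violation of the bound, from the $\mathcal W_N$ vacuum block at order $1/c$ and from the heavy-light blocks of [8, 9]. Narayan and Yoon [10] obtained this exponent from the soft modes of the Chern-Simons theory at order $1/c$. They did so explicitly for $N=3$, and for general $N$ from conjectured soft mode eigenfunctions. The exponent also follows from classical Wilson lines [11] and shock waves [12]. Low-order loop corrections to $\mathcal W_3$ blocks were computed in [13]. Recently, late-time OTOCs of semi-degenerate fields were studied in Toda theory for $N=2,3$, where the vacuum is not exchanged [14]. To our knowledge, neither the quantum corrected exponent nor the resummed OTOC of two light probes has been obtained for $N>2$.

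In this paper we obtain both. A light probe is labelled by an $sl(N)$ weight $\lambda$ with complex Dynkin labels $\lambda_k$. Define

$$Z_\lambda(s)=\prod_{k=1}^{N-1}(1+\gamma_ks)^{\lambda_k}=\sum_{n\ge0}m_n(\lambda)\frac{s^n}{n!},\qquad \gamma_k=(-1)^{k-1}\binom{N-2}{k-1}.\tag{1.1}$$

With $b$ the Toda coupling and $z\propto e^{-2\pi t/\beta}$ the cross ratio, we will show that

$$\lambda_L=\frac{2\pi}{\beta}\left(N-1+Nb^2\right),\qquad \text{OTOC}\;\longrightarrow\;\sum_{n\ge0}\frac{m_n(\lambda)\,m_n(\mu)}{n!}\left(\frac{2\pi i\,b^2}{z^{N-1}}\right)^n,\tag{1.2}$$

where the limit is $c\to\infty$ with $cz^{N-1}$ fixed. If one probe is a Wilson line in a finite-dimensional representation, these statements follow from an exact formula at large finite $c$. For two arbitrary light probes they hold order by order in $1/c$.

We build on several earlier ideas. The use of degenerate operators followed by continuation in the weights is due to [5] for $N=2$. The identification of shock wave scattering with an $R$-matrix was developed in [15, 16]. The evaluation of classical Wilson lines by minors follows [8, 9]. The new steps are a power counting for the higher rank $R$-matrix and a degree bound that justifies the continuation in the charges.

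The paper is arranged as follows. **In Section 2**, we review the vacuum block and its free field representation, and we prove the degree bound. **In Section 3**, we compute the exchange of two bi-locals. **In Section 4**, we derive (1.2), apply it to neutral probes and late times, and extend it to higher spin black holes. **In Section 5**, we discuss limitations and open questions. **In Appendix A**, we evaluate two determinants. **In Appendix B**, we check the results without the quantum group.

## 2 Dressed Bi-locals at Finite Central Charge

### 2.1 Review: OTOC and the $\mathcal W_N$ Vacuum Block

We write $\alpha_i$, $\omega_i$, $\rho$ and $\theta$ for the simple roots, fundamental weights, Weyl vector and highest root of $sl(N)$, with $(\theta,\theta)=2$. In terms of matrix units,

$$e_i=E_{i,i+1},\quad f_i=E_{i+1,i},\quad e_\theta=E_{1N},\quad f_\theta=E_{N1},\quad J=\sum_ie_i .$$

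The central charge is parametrized by

$$c=(N-1)\left[1+N(N+1)(b+b^{-1})^2\right],\qquad \varepsilon\equiv b^2=\frac{N(N^2-1)}{c}+O(c^{-2}).\tag{2.1}$$

A primary of Toda momentum $-b\lambda$ has dimension

$$h_\lambda=-(\lambda,\rho)-\varepsilon\,C_\lambda,\qquad C_\lambda=\tfrac12(\lambda,\lambda+2\rho).\tag{2.2}$$

It is light if $\lambda$ is fixed as $c\to\infty$. In this limit its $N-1$ charges are the values of $\lambda$ on the diagonal generators of spins $2,\dots,N$ [17], so complex $\lambda$ covers all light primaries. Dominant integral $\lambda$ corresponds to a Wilson line in a finite-dimensional representation. The probe of [10] has $\lambda=\omega_1$.

Let $V$ and $W$ have weights $\lambda$ and $\mu$. Their conjugates $\bar V$ and $\bar W$ have weights $\lambda^*$ and $\mu^*$. Probes in pure higher spin gravity interact only through the boundary modes, so the two point function of their dressed bi-locals is the vacuum block [13, 18]

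$$\mathcal F(z)=\left.\frac{\langle\bar V(\infty)\,\bar W(1)\,W(1-z)\,V(0)\rangle}{\langle\bar VV\rangle\,\langle\bar WW\rangle}\right|_{\text{vacuum}} .\tag{2.3}$$

We take this as the definition of the correlator beyond leading order.

On the planar BTZ black hole, with thermal density matrix $\varrho$ and spatial separation $\sigma>0$, the OTOC is

$$\mathrm{tr}\left[\varrho^{1/4}V\varrho^{1/4}W(t,\sigma)\varrho^{1/4}\bar V\varrho^{1/4}\bar W(t,\sigma)\right],$$

divided by the two point functions. The exponential map puts $V,W,\bar V,\bar W$ at $1,\zeta,-1,-\zeta$, with $\zeta=ie^{2\pi(t-\sigma)/\beta}$. Hence

$$z=\frac{4\zeta}{(1+\zeta)^2},\qquad 1-z=e^{-4i\arctan|\zeta|},\qquad z\simeq-4i\,e^{-2\pi(t-\sigma)/\beta}\quad(t-\sigma\gg\beta).\tag{2.4}$$

As $t$ increases, $W$ travels once clockwise around $V$ in the frame (2.3). The anti-holomorphic block stays on its first sheet and tends to 1 [2, 7]. The OTOC is therefore governed by the continued block $\mathcal F^{\rm II}(z)$ at small $z$.

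### 2.2 Dependence on the Charges

The coefficient of each power of $z$ in $\mathcal F$ is a finite sum of products of two three point couplings, contracted with the inverse Gram matrix of the vacuum module. Choose quasi-primary generators of $\mathcal W_N$ with unit two point functions. In the Miura realization [19] they are differential polynomials in $\partial\varphi$, where $\varphi$ is an $(N-1)$-component free boson. A term with $j$ fields has a coefficient that is holomorphic at $b=0$ and of order $b^{j-1}$. The linear term survives at $b=0$.

The Gram matrix at each level is therefore holomorphic at $b=0$. There it becomes the invertible Gram matrix of generalized free fields. A three point coupling of $V$ is a matrix element of a differential polynomial in the state of momentum $-b\lambda$. It is thus a polynomial in $b\lambda$ with coefficients holomorphic at $b=0$, and the same holds for $W$.

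So every power of $\lambda$ or $\mu$ comes with a power of $b$. Since the block is even in $b$,

$$\mathcal F=\sum_{n\ge0}\varepsilon^n\mathcal F_n(z;\lambda,\mu),\qquad \deg_{\lambda,\mu}\mathcal F_n\le2n .\tag{2.5}$$

The bound is independent of the power of $z$. Lagrange interpolation then gives

$$\mathcal F_n(z;\lambda,\mu)=\sum_jP_j(\lambda,\mu)\,\mathcal F_n\big(z;\lambda^{(j)},\mu^{(j)}\big).\tag{2.6}$$

This is a finite sum over dominant integral weights, with $z$-independent polynomials $P_j$. We will see that the functions on the right converge and continue to the second sheet. Hence $\mathcal F_n$ does so for all charges, and (2.6) also holds for $\mathcal F_n^{\rm II}$.

### 2.3 Review: Screened Vertex Operators

The vertex operator $O_\nu$ of momentum $-b\nu$ has correlators $\prod_{i<j}(z_i-z_j)^{-\varepsilon(\nu_i,\nu_j)}$. The screening currents $O_{-\alpha_i}$ have dimension one. Fix a base point $z_0$ and define

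$$\mathsf F_i=\frac{1}{-2\pi i\varepsilon}\oint dz'\,O_{-\alpha_i}(z').\tag{2.7}$$

The loop starts and ends at $z_0$, and runs anticlockwise around the insertion and all earlier loops. We use three standard facts [20–23], valid for generic $q=e^{-i\pi\varepsilon}$. See [24] for a recent account for $\mathcal W_3$.

**(Q1)** The operators $\mathsf F_{i_1}\cdots\mathsf F_{i_r}O_\nu$ are labelled by the vectors $\mathsf F_{i_1}\cdots\mathsf F_{i_r}v_\nu$ of the Verma module $\mathcal V_\nu$ of $U_q(sl_N)$. For dominant integral $\nu$ the maximal submodule decouples, leaving the irreducible module $\mathcal L_\nu$. A loop around several neighbouring insertions acts by the coproduct. We write $\mathcal I[\psi]$ for the correlator labelled by a vector $\psi$ of the tensor product.

**(Q2)** The endpoint terms at $z_0$ are given by the raising operators $\mathsf E_i$. Suppose that a group of neighbouring insertions is in a singular vector, one annihilated by all $\mathsf E_i$. Then its contours form a closed cycle, which can be detached from $z_0$ and confined to a disc containing the group. The resulting operator obeys the $\mathcal W_N$ Ward identities.

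**(Q3)** Carrying an insertion once clockwise around its neighbour acts on $\psi$ by an operator that commutes with $U_q(sl_N)$,

$$\mathsf M=(R_{21}R_{12})^{-1},\qquad R=q^{\sum_aH_a\otimes H_a}\prod_{\alpha>0}\exp_q\!\left[(q-q^{-1})\,\mathsf E_\alpha\otimes\mathsf F_\alpha\right].\tag{2.8}$$

Here $H_a$ is an orthonormal Cartan basis and $\exp_q\to\exp$ as $q\to1$ [25]. The order of the factors depends on conventions and will not matter. The sign is fixed by the unscreened product $O_{\nu_1}O_{\nu_2}$, which acquires the phase $e^{2\pi i\varepsilon(\nu_1,\nu_2)}$.

Let $\mu$ be dominant integral, and let $\eta_\mu\in\mathcal L_\mu\otimes\mathcal L_{\mu^*}$ be the invariant vector. The corresponding screened pair is the dressed bi-local. It has zero momentum, and it is annihilated by the screening charges because $\mathsf F_i\eta_\mu=0$. For generic $b$, their common kernel in the zero momentum Fock space is the $\mathcal W_N$ vacuum module [26], so the pair expands in vacuum descendants only.

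Place $V,W,\bar W$ at $z_1=0$, $z_2=1-z$, $z_3=1$, with $\bar V$ as the out state. For any $\lambda$ we then have

$$\mathcal F=\frac{\mathcal I[v_\lambda\otimes\eta_\mu]}{\langle\bar WW\rangle},\qquad \mathcal F^{\rm II}=\frac{\mathcal I[\mathsf M(v_\lambda\otimes\eta_\mu)]}{\langle\bar WW\rangle},\tag{2.9}$$

where $\mathsf M$ acts on the first two factors and $\langle\bar WW\rangle=\mathcal I[\eta_\mu]\propto z^{-2h_\mu}$.

### 2.4 Wilson Line Limit

We need the behaviour of $\mathcal I$ near $\varepsilon=0$. Collapse the loops of $\mathsf F_{i_1}\cdots\mathsf F_{i_r}O_\nu(z_j)$ onto the segment from $z_0$ to $z_j$, and fix an ordering of the $r$ variables along it. The two sides of the $a$-th loop combine into a phase $1+O(\varepsilon)$ times

$$\frac{1-e^{2\pi i\varepsilon\kappa_a}}{-2\pi i\varepsilon}=\kappa_a+O(\varepsilon),\qquad \kappa_a=\Big(\alpha_{i_a},\,\nu-{\sum_{a'}}'\alpha_{i_{a'}}\Big).$$

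The primed sum runs over the inner variables $a'>a$ that lie between the $a$-th variable and $z_j$. All exponents in the integrand are $O(\varepsilon)$. The collapsed integrals therefore converge absolutely, and $\mathcal I$ is holomorphic near $\varepsilon=0$.

At $\varepsilon=0$ each ordering contributes $\prod_a\kappa_a\,(z_j-z_0)^r/r!$. The sum of $\prod_a\kappa_a$ over orderings equals $\langle v_\nu|J^rf_{i_1}\cdots f_{i_r}|v_\nu\rangle$. Indeed, commuting each $J$ to the right removes one generator $f_{i_a}$ with coefficient $\kappa_a$, and the order of removal is the order along the segment. Hence

$$\mathcal I[\psi]\big|_{\varepsilon=0}=\Big(\bigotimes_j\langle v_{\nu_j}|\,e^{(z_j-z_0)J}\Big)\psi .\tag{2.10}$$

This is the classical Wilson line network of [17].

## 3 Exchange of Bi-locals

In this section $\mu$ is dominant integral and $\lambda$ is arbitrary. We identify the quantum modules with the classical ones through bases that are holomorphic in $\varepsilon$.

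### 3.1 Power Counting

An element of the root lattice is a vector $\nu=(\nu^1,\dots,\nu^N)$ of integers with sum zero. The least number of roots that add up to $\nu$ is

$$d(\nu)=\tfrac12\sum_j|\nu^j| .$$

For any strictly dominant $a$, the highest root is the only root that maximizes $(a,\alpha)$. Thus

$$(a,\nu)\le(a,\theta)\,d(\nu),\qquad\text{with equality only for }\nu=d(\nu)\,\theta .\tag{3.1}$$

Let $\mathsf M_\nu$ be the part of $\mathsf M$ that shifts the weight of the second factor by $\nu$. In (2.8), each shift by a root costs one factor of $q-q^{-1}\simeq-2\pi i\varepsilon$. A shift by $n\theta$ with only $n$ roots must use $\theta$ every time. Therefore

$$\mathsf M_\nu=O(\varepsilon^{d(\nu)}),\qquad \mathsf M_{n\theta}=\frac{(2\pi i\varepsilon)^n}{n!}\,f_\theta^n\otimes e_\theta^n+O(\varepsilon^{n+1}).\tag{3.2}$$

The same formula holds for $\mathsf M_{-n\theta}$ with $e_\theta\leftrightarrow f_\theta$.

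Now decompose $\mathcal L_\mu\otimes\mathcal L_{\mu^*}$ into irreducible modules $\mathcal L_p$. The multiplicities are the classical ones, so the singular vectors and the projectors $\Pi_p$ are holomorphic at $\varepsilon=0$. The maps

$$T:\;v\mapsto\mathsf M(v\otimes\eta_\mu),\qquad T_p=\Pi_pT\qquad(v\in\mathcal V_\lambda)$$

are intertwiners. We claim that

$$T_p=O(\varepsilon^{d(p)}).\tag{3.3}$$

**Proof of (3.3).** Consider an intertwiner $\mathcal V_\lambda\to\mathcal V_\lambda\otimes\mathcal L_p$ that is holomorphic in $\varepsilon$. If its component along the highest weight vector of $\mathcal L_p$ is $O(\varepsilon^d)$, then the whole map is $O(\varepsilon^d)$. Otherwise its leading Taylor coefficient would be a non-zero classical tensor operator with a vanishing component. This is impossible, because the vanishing components form a submodule of the irreducible module $\mathcal L_p^*$.

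Next consider the part of $T$ in which the pair $W\bar W$ has weight $p$. By (3.2) it is $O(\varepsilon^{d(p)})$. It consists of the highest weight components of $T_p$, together with components of $T_{p'}$ for $p'>p$ in the dominance order. For such $p'$, the weight $p$ lies in the convex hull of the Weyl orbit of $p'$. Since $d$ is a Weyl invariant norm, $d(p')\ge d(p)$. Downward induction on $p$, with the first observation applied to each copy of $\mathcal L_p$, proves (3.3). ∎

For $p=n\theta$ we learn more. Any $p'>n\theta$ has $(p',\rho)>n(N-1)$, so $d(p')>n$ by (3.1). The highest weight component of $T_{n\theta}v_\lambda$ is therefore

$$\frac{(2\pi i\varepsilon)^n}{n!}\,f_\theta^nv_\lambda\otimes(e_\theta^n\otimes1)\,\eta_\mu+O(\varepsilon^{n+1}).\tag{3.4}$$

### 3.2 The Block on the Second Sheet

The vector $T_pv_\lambda$ is a sum of terms in which the pair $W\bar W$ is in a descendant of a singular vector of weight $p$. By (Q2), the contours of this singular vector can be confined to a disc of radius $O(|z|)$ around $z_3$. The remaining loops stay at a finite distance.

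Rescaling the inner variables by $z$ gives $z^{h_p-2h_\mu}$ times a Taylor series in $z$. On a fixed small circle around $z=0$, this series is holomorphic in $\varepsilon$ by Section 2.4, and it is $O(\varepsilon^{d(p)})$ by (3.3). Cauchy's formula extends both properties to the interior. We obtain

$$\boxed{\;\mathcal F^{\rm II}(z)=\sum_{p\subset\mu\otimes\mu^*}\varepsilon^{d(p)}\,z^{-(p,\rho)-\varepsilon C_p}\,g_p(z,\varepsilon)\;}\tag{3.5}$$

where each $g_p$ is jointly holomorphic near $z=\varepsilon=0$. This is a finite sum and an exact identity for small $\varepsilon$. The restriction to generic $q$ is removed by continuity.

### 3.3 Leading Coefficients

To find $g_{n\theta}(0,0)$, use (2.10) with $z_0=z_2$. The network becomes

$$\langle v_\lambda|e^{-(1-z)J}\otimes\langle v_\mu|\otimes\langle v_{\mu^*}|e^{zJ}.$$

Relative to $\langle\bar WW\rangle$, a component in which the pair has weight $\nu$ scales as $z^{-(\nu,\rho)}$. The most singular term thus comes from (3.4) alone.

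Invariance of $\eta_\mu$ lets us move $e^{zJ}$ from $\bar W$ to $W$, where it becomes $e^{-zJ}$. With $v_\mu^-$ the lowest weight vector of $\mathcal L_\mu$,

$$\frac{g_{n\theta}(0,0)}{z^{n(N-1)}}=\frac{(2\pi i)^n}{n!}\,\langle v_\lambda|e^{-J}f_\theta^n|v_\lambda\rangle\,\frac{\langle v_\mu|e_\theta^n\,e^{-zJ}|v_\mu^-\rangle}{\langle v_\mu|e^{-zJ}|v_\mu^-\rangle}.$$

In Appendix A we show that both matrix elements are generated by the function (1.1):

$$\langle v_\lambda|e^{yJ}e^{sf_\theta}|v_\lambda\rangle=Z_\lambda\!\left(\frac{s\,y^{N-1}}{(N-1)!}\right),\qquad \frac{\langle v_\mu|e^{se_\theta}e^{yJ}|v_\mu^-\rangle}{\langle v_\mu|e^{yJ}|v_\mu^-\rangle}=Z_\mu\!\left(\frac{(N-1)!\,s}{y^{N-1}}\right).\tag{3.6}$$

Set $y=-1$ in the first formula and $y=-z$ in the second. The signs and factorials cancel, leaving

$$g_{n\theta}(0,0)=\frac{(2\pi i)^n}{n!}\,m_n(\lambda)\,m_n(\mu).\tag{3.7}$$

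## 4 OTOC and Lyapunov Exponent

### 4.1 Exact Lyapunov Exponent

We first extend (3.5) to arbitrary $\mu$, as a formal series in $\varepsilon$. For dominant integral weights, group the terms by their Casimir:

$$\mathcal F^{\rm II}=\sum_Cz^{-\varepsilon C}\sum_{k\ge0}\varepsilon^kH_{C,k}(z).\tag{4.1}$$

The $H_{C,k}$ are Laurent series. For fixed $k$, only Casimirs of weights with $d(p)\le k$ occur. They form a finite set that does not depend on the probes.

The coefficient of $\varepsilon^{k+j}(-\log z)^j/j!$ in (4.1) is $\sum_CC^jH_{C,k}$, and by (2.6) it is a polynomial in $\lambda$ and $\mu$. Inverting a Vandermonde matrix shows that each $H_{C,k}$ is also a polynomial. The relations for the remaining $j$, and the bounds on the pole orders, are then polynomial identities. They hold at all dominant integral weights, and hence identically. Thus (4.1), the pole orders in (3.5), and the coefficients (3.7) are valid for all light probes.

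The only dominant weights with $d(p)\le1$ are $0$ and $\theta$. They are also the only dominant weights of the root lattice with $C_p\le N$, and $C_\theta=N$. Therefore

$$\mathcal F^{\rm II}=g_0(z,\varepsilon)+\varepsilon\,z^{-(N-1)-N\varepsilon}\,g_\theta(z,\varepsilon)+\big(\text{terms with amplitude }O(\varepsilon^2)\big),\tag{4.2}$$

with $g_0$ and $g_\theta$ regular at $z=0$. Whenever $m_1(\lambda)m_1(\mu)\ne0$, the term of amplitude $1/c$ grows with the exponent

$$\boxed{\;\lambda_L=\frac{2\pi}{\beta}\left(N-1+Nb^2\right)=\frac{2\pi}{\beta}\left(N-1+\frac{N^2(N^2-1)}{c}+\cdots\right)\;}\tag{4.3}$$

There are no further corrections in $b^2$. For $N=2$ this reproduces $1+12/c$ [4]. For the probes of [10], $\mu\otimes\mu^*$ contains only the singlet and the adjoint, so the first two terms of (4.2) are the complete answer at all times.

More generally, the term $p=n\theta$ has amplitude $c^{-n}$ and exponent $\frac{2\pi}{\beta}\,n\left[N-1+(n+N-1)b^2\right]$.

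### 4.2 Scrambling Regime

Now send $\varepsilon\to0$ and $z\to0$, with $\arg z$ bounded and

$$\xi=\frac{2\pi i\varepsilon}{z^{N-1}}$$

fixed. Then $z^{-\varepsilon C_p}\to1$, and the term $p$ in (3.5) is of order $z^{(N-1)d(p)-(p,\rho)}$. By (3.1) only $p=n\theta$ survives. Using (3.7),

$$\boxed{\;\mathcal F^{\rm II}\longrightarrow\mathcal S(\xi)=\sum_{n\ge0}\frac{\xi^n}{n!}\,m_n(\lambda)\,m_n(\mu)\;}\tag{4.4}$$

For dominant integral $\mu$ this is a true limit, and the sum stops at $n=(\mu,\theta)$. For arbitrary $\lambda$ and $\mu$, Section 4.1 gives the precise statement

$$\mathcal F^{\rm II}_n=z^{-n(N-1)}\left[\frac{(2\pi i)^n}{n!}\,m_n(\lambda)\,m_n(\mu)+O(z\log^nz)\right]\qquad\text{for every }n.\tag{4.5}$$

In effect, the exchange matrix has reduced to $\exp(2\pi i\varepsilon\,f_\theta\otimes e_\theta)$. This is the shock wave $S$-matrix, with the null momenta replaced by the extreme global modes of the spin-$N$ current.

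Two limits connect (4.4) with earlier work.

- For $N=2$, $Z_\lambda=(1+s)^{-2h_V}$. Then $\mathcal S={}_2F_0\big(2h_V,2h_W;;\frac{12\pi i}{cz}\big)$, the series resummed in [5].
- For large $\mu$ with $\xi\mu$ fixed, $m_n(\mu)\to m_1(\mu)^n$. Then $\mathcal S\to Z_\lambda\big(\xi\,m_1(\mu)\big)$, the product of powers familiar from heavy-light blocks [7, 9].

### 4.3 Neutral Probes and Late Times

**Probes without higher spin charge.** Such a probe has $\lambda=-\frac{12h_V}{N(N^2-1)}\rho$ at $c=\infty$. Corrections of order $\varepsilon$ to the weight do not affect (4.4). For $N\ge3$ we have $\sum_k\gamma_k=0$ and $\sum_k\gamma_k^2=\binom{2N-4}{N-2}$, so

$$m_1(\lambda)=0,\qquad m_2(\lambda)=\frac{12h_V}{N(N^2-1)}\binom{2N-4}{N-2}.$$

If both probes are neutral,

$$\mathcal S=1-288\pi^2\binom{2N-4}{N-2}^{2}\frac{h_Vh_W}{c^2\,z^{2(N-1)}}+\cdots.\tag{4.6}$$

At order $1/c$ these probes exchange only the graviton, which would suggest the scrambling time of Einstein gravity. However, the term (4.6) grows at the rate $\frac{4\pi}{\beta}(N-1)$ and becomes of order one at

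$$t_*-\sigma\simeq\frac{\beta}{2\pi(N-1)}\log c .\tag{4.7}$$

At that time the graviton term is still of order $c^{-(N-2)/(N-1)}$. Neutral probes therefore scramble as early as charged ones, through the exchange of pairs of spin-$N$ fields. A calculation at order $1/c$ cannot detect this.

**Integral representation.** Suppose that all $\lambda_k$ and $\mu_k$ are negative, as for neutral probes of positive dimension. The series (4.4) then diverges, but it can be Borel summed.

Let $X=\sum_k\gamma_kx_k$, where the $x_k>0$ are independent and have densities $x_k^{-\lambda_k-1}e^{-x_k}/\Gamma(-\lambda_k)$. Then $Z_\lambda(s)=\langle e^{-sX}\rangle$. Denote the density of $X$ by $w_\lambda$, and define $Y$ in the same way from $\mu$. For $\mathrm{Im}\,\xi\neq0$, set

$$\mathcal S_B(\xi)=\int dY\,w_\mu(Y)\prod_{k=1}^{N-1}(1-\xi\gamma_kY)^{\lambda_k}.\tag{4.8}$$

To see that this is the Borel sum, write $Y=r\hat Y$, where $r$ is the sum of the variables defining $Y$. Then $\hat Y$ is bounded and independent of $r$, and $r$ has density $r^{A-1}e^{-r}/\Gamma(A)$ with $A=-(\mu,\theta)$. The function $\langle Z_\lambda(-\xi\hat Y)\rangle$ is holomorphic near the origin and off the real axis. Its Taylor coefficients are those of (4.4) divided by $(A)_n$. The integral over $r$ is thus the Borel-Leroy sum.

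For odd $N$, (2.4) gives imaginary $\xi$. For even $N>2$, this is achieved by shifting $W$ and $\bar W$ in Euclidean time by $\beta/(4N-4)$. In both cases $\mathcal S_B=\langle e^{\xi XY}\rangle$ is the average of an eikonal phase.

If $-(\lambda,\theta)$ and $-(\mu,\theta)$ exceed 1, then $Z_\lambda$ is integrable along the imaginary axis and $w_\mu$ is bounded and continuous. Rescaling $Y$ by $|\xi|$ in (4.8) gives

$$\mathcal S_B(\xi)\simeq\frac{2\pi\,w_\lambda(0)\,w_\mu(0)}{|\xi|}\;\propto\;e^{-2\pi(N-1)t/\beta}\qquad(\xi\to\pm i\infty).\tag{4.9}$$

For $N=2$ the coefficient vanishes, and the decay rate depends on the dimensions of the probes. For $N\ge3$ the $\gamma_k$ have both signs, so $w_\lambda(0)w_\mu(0)>0$ and the rate is independent of the probes. Equation (4.9) is a property of the Borel sum. We have not proved that this sum is the non-perturbative limit of the block.

### 4.4 Higher Spin Black Holes

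The same method applies to backgrounds with higher spin charge. Let $u=t-\sigma+i\tau$ be the chiral coordinate, and let $a=\mathrm{diag}(a_1,\dots,a_N)$ be traceless with $a_1>\dots>a_N$. Shifting $\partial\varphi$ by a constant gives

$$\Big\langle\prod_jO_{\nu_j}(u_j)\Big\rangle_a=\prod_je^{-(a,\nu_j)u_j}\prod_{i<j}(u_i-u_j)^{-\varepsilon(\nu_i,\nu_j)}.\tag{4.10}$$

This is the infinite volume limit of a heavy primary state with fixed charge densities. At large $c$ it describes the constant connection $J-a$, so it is a microstate of a higher spin black hole [27, 28]. BTZ corresponds to $a=2\pi\rho/\beta$. Time evolution is generated by the CFT Hamiltonian. Eigenstates with $N=2$ were studied in [29].

Let $\lambda$ and $\mu$ both be dominant integral. Put $V,\bar V$ at $u_1,u_1'$ and $W,\bar W$ at $t+u_2,\,t+u_2'$, with

$$\mathrm{Im}\,u_1<\mathrm{Im}\,u_2<\mathrm{Im}\,u_1'<\mathrm{Im}\,u_2'$$

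and with non-vanishing classical two point functions. As before, the OTOC is obtained from the product of the two bi-locals by carrying $W$ clockwise around $V$. It is given by $\mathcal I[\psi]$ with $\psi=\mathsf M(\eta_\lambda\otimes\eta_\mu)$.

Since $\psi$ is invariant, we may send the base point to $-\infty$, where the screening currents decay as $e^{(a,\alpha_i)u}$. We let the contours run there along distinct horizontal lines.

Consider the component of $\psi$ in which the pair $W\bar W$ has weight $\nu$. Translating this pair and its screening variables by $t$ produces the factor $e^{-(a,\nu)t}$. All other dependence on $t$ lies in powers of distances with exponents $O(\varepsilon)$. For $t=O(\log\varepsilon^{-1})$ these powers tend to 1, and the exponential decay allows dominated convergence. The remaining integral thus tends to its value at $\varepsilon=0$. By (3.1) and (3.2), at fixed

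$$\xi_a=2\pi i\varepsilon\,e^{(a_1-a_N)t}$$

only $\nu=-n\theta$ survives, with $e_\theta^n$ acting on $V$ and $f_\theta^n$ on $W$.

The computation of Section 2.4 now replaces $e^{(z_j-z_0)J}$ by

$$G(u)=e^{-ua}\,\mathcal P\exp\int_{-\infty}^udu'\sum_ie^{(a,\alpha_i)u'}e_i .$$

This matrix solves $G'=(J-a)G$, and it equals a constant unipotent matrix times $e^{-ua}$. Its first $k$ rows therefore span the same space as $r,r',\dots,r^{(k-1)}$, where $r(u)=(e^{-a_1u},\dots,e^{-a_Nu})$, up to a constant diagonal matrix acting from the right. That matrix rescales $e_\theta$ and $f_\theta$ inversely and drops out.

The bi-local of weight $\omega_k$, with a group element $g$ acting on its first end, is then proportional to

$$D_k(u,u';g)=\det\big[r(u)g,\dots,r^{(k-1)}(u)g,\;r(u'),\dots,r^{(N-k-1)}(u')\big].$$

For a general weight it is proportional to $\prod_kD_k^{\lambda_k}$. Because $e_\theta$ and $f_\theta$ have rank one, we can define $\gamma_k^\pm(u,u')$ by

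$$\frac{D_k(u,u';e^{se_\theta})}{D_k(u,u';1)}=1+s\gamma_k^+,\qquad \frac{D_k(u,u';e^{sf_\theta})}{D_k(u,u';1)}=1+s\gamma_k^- .$$

Let $m_n^+$ and $m_n^-$ be given by (1.1), with $\gamma_k$ replaced by $\gamma_k^+(u_1,u_1')$ and $\gamma_k^-(u_2,u_2')$ respectively. We conclude that

$$\boxed{\;\text{OTOC}\longrightarrow\sum_{n\ge0}\frac{\xi_a^n}{n!}\,m_n^+(\lambda)\,m_n^-(\mu)\;}\tag{4.11}$$

For fundamental Wilson lines, let $P(x)=\prod_j(x-a_j)$ and $K(u)=\sum_je^{-a_ju}/P'(a_j)$. Expanding $D_1$ along its first row gives

$$\gamma_1^+=\frac{e^{a_Nu'-a_1u}}{P'(a_N)\,K(u-u')},\qquad \gamma_1^-=\frac{e^{a_1u'-a_Nu}}{P'(a_1)\,K(u-u')}.$$

These never vanish, so at $c=\infty$

$$\lambda_L=a_1-a_N .\tag{4.12}$$

As a check, take BTZ with $\beta=2\pi$ and $w=e^u$. Then $r\propto(1,w,\dots,w^{N-1})$, and (3.6) gives $\gamma_k^+=\gamma_k/(w-w')^{N-1}$. Reversing the order of the entries gives $\gamma_k^-=\gamma_k/(w^{-1}-w'^{-1})^{N-1}$. At the points of Section 2.1, (4.11) then reduces to (4.4).

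For the spin-3 black hole, smoothness requires $\beta\left[a+\mu_3\left(a^2-\frac13\mathrm{tr}\,a^2\right)\right]=2\pi\rho$ [27, 28], where this equation fixes our normalization of the chemical potential $\mu_3$. On the branch connected to BTZ, it gives

$$\lambda_L=\frac{4\pi}{\beta(1-\mu_3a_2)}=\frac{4\pi}{\beta}\left(1+\frac{8\pi^2\mu_3^2}{3\beta^2}+O(\mu_3^4)\right).\tag{4.13}$$

## 5 Conclusion

We have determined the growth of the OTOC of $SL(N)$ higher spin gravity at every order in $1/c$. Each root exchanged between the probes costs a factor of $1/c$, and the highest root grows fastest. This leads to the exact exponent (4.3) and to the closed formula (4.4) for arbitrary light probes. The violation of the chaos bound persists for neutral probes, where it appears at order $1/c^2$. It is consistent with the non-unitarity of these theories [7]. For Wilson lines in a charged primary state, the result is (4.11).

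Our results concern the vacuum block and a planar horizon. We have not included the images around a compact horizon that were considered in [10]. When neither probe is degenerate, the results hold to all orders in $1/c$, and it remains to show that (4.8) is the non-perturbative answer.

In Section 4.4 the chemical potential only selects the charges of the state. Evolution with a Hamiltonian that includes the spin-3 charge is a different problem, which we leave open. It would also be interesting to treat $hs[\lambda]$ gravity, where there is no highest root and the spins must be summed before the late time limit is taken.

## Appendix A: Highest Root Matrix Elements

We prove (3.6). For dominant integral weights, the matrix element of a group element between highest weight vectors is the product of its upper left $k\times k$ minors raised to the powers $\lambda_k$. Between the highest and lowest weight vectors, the upper right minors appear instead. Let $U=e^{yJ}$, so that $U_{ij}=y^{j-i}/(j-i)!$.

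**Upper left minors.** The matrix $U(1+sE_{N1})$ is $U$ with $s$ times its last column added to its first. The upper left blocks of $U$ are unipotent, and their inverses are the blocks of $e^{-yJ}$. The $k$-th minor is therefore

$$1+s\sum_{j=1}^k\frac{(-y)^{j-1}}{(j-1)!}\frac{y^{N-j}}{(N-j)!}=1+\frac{s\,y^{N-1}}{(N-1)!}\sum_{j=1}^k(-1)^{j-1}\binom{N-1}{j-1}=1+\frac{s\,y^{N-1}}{(N-1)!}\,\gamma_k .$$

This proves the first formula for dominant integral $\lambda$. Each power of $s$ has a coefficient polynomial in $\lambda$, so the formula holds in every Verma module.

**Upper right minors.** The matrix $(1+sE_{1N})U$ is $U$ with $s$ added to the entry $(1,N)$. We use the standard determinant

$$\Delta_{k,m}=\det\left[\frac{y^{m+j-i}}{(m+j-i)!}\right]_{i,j=1}^k=y^{km}\prod_{i=0}^{k-1}\frac{i!}{(m+i)!}.$$

The $k$-th upper right minor is $\Delta_{k,N-k}+(-1)^{k-1}s\,\Delta_{k-1,N-k-1}$, and

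$$\frac{\Delta_{k-1,N-k-1}}{\Delta_{k,N-k}}=\frac{(N-1)!\,(N-2)!}{(k-1)!\,(N-k-1)!}\,y^{1-N}.$$

The normalized minor is thus $1+(N-1)!\,s\,\gamma_k/y^{N-1}$, which proves the second formula.

## Appendix B: Direct Checks

For $\mu=\omega_1$ the block is a well-known Coulomb integral [19, 30]. With $y=1-z$,

$$\mathcal F=y^{-\varepsilon(\lambda,\omega_1)}\Big\langle\prod_{k=1}^{N-1}t_k^{\varepsilon\lambda_k}\Big\rangle .$$

The average is over $y=t_0<t_1<\dots<t_N=1$, with weight proportional to $\prod_k(t_k-t_{k-1})^\varepsilon$.

**First order, arbitrary $\lambda$.** At order $\varepsilon$ we need

$$\langle\log t_k\rangle=\frac{(N-1)!}{(k-1)!\,(N-1-k)!}\,\frac{1}{z^{N-1}}\int_y^1dt\,(t-y)^{k-1}(1-t)^{N-1-k}\log t .$$

Write $\int_y^1=\int_0^1-\int_0^y$. Under $y\to e^{-2\pi i}y$, the integral gains $2\pi i\int_0^ydt\,(t-y)^{k-1}(1-t)^{N-1-k}$. As $y\to1$, this tends to $2\pi i(-1)^{k-1}/(N-1)$. Hence

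$$\mathcal F_1^{\rm II}\simeq\frac{2\pi i}{z^{N-1}}\sum_k\lambda_k\gamma_k,$$

in agreement with (4.5), since $m_1(\omega_1)=1$.

**Finite $c$, $\lambda=\mu=\omega_1$.** Put $\delta=(N-1)(1+\varepsilon)$. Then

$$\mathcal F=\frac{y^{-\varepsilon(N-1)/N}}{B(1+\varepsilon,\delta)\,z^{\delta+\varepsilon}}\int_y^1dt\,t^\varepsilon(t-y)^\varepsilon(1-t)^{\delta-1}.$$

The part of the integral that is not analytic at $y=0$ is $-I(y)/(2\cos\pi\varepsilon)$, where

$$I(y)=\int_0^ydt\,t^\varepsilon(y-t)^\varepsilon(1-t)^{\delta-1}$$

is $y^{1+2\varepsilon}$ times an analytic function. The continuation therefore adds $2i\,e^{-2\pi i\varepsilon}\sin(\pi\varepsilon)\,I(y)$ to the integral. Since $I(1)=B(1+\varepsilon,\delta+\varepsilon)$,

$$\mathcal F^{\rm II}\simeq2i\sin(\pi\varepsilon)\,e^{-2\pi i\varepsilon/N}\,\frac{\Gamma(N-1+N\varepsilon)\,\Gamma(N+N\varepsilon)}{\Gamma(N+(N+1)\varepsilon)\,\Gamma((N-1)(1+\varepsilon))}\;z^{-(N-1)-N\varepsilon}.$$

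This confirms the exponent (4.3) at finite $c$. The amplitude reduces to $2\pi i\varepsilon$ at small $\varepsilon$, as (3.7) requires.

## References

[1] S. Shenker and D. Stanford, *Black holes and the butterfly effect*, arXiv:1306.0622.

[2] D. Roberts and D. Stanford, *Two-dimensional conformal field theory and the butterfly effect*, arXiv:1412.5123.

[3] J. Maldacena, S. Shenker and D. Stanford, *A bound on chaos*, arXiv:1503.01409.

[4] A. L. Fitzpatrick and J. Kaplan, *A quantum correction to chaos*, arXiv:1601.06164.

[5] H. Chen, A. L. Fitzpatrick, J. Kaplan, D. Li and J. Wang, *Degenerate operators and the 1/c expansion*, arXiv:1606.02659.

[6] J. Maldacena, D. Stanford and Z. Yang, *Conformal symmetry and its breaking in two dimensional nearly anti-de Sitter space*, arXiv:1606.01857.

[7] E. Perlmutter, *Bounding the space of holographic CFTs with chaos*, arXiv:1602.08272.

[8] J. de Boer, A. Castro, E. Hijano, J. Jottar and P. Kraus, *Higher spin entanglement and $W_N$ conformal blocks*, arXiv:1412.7520.

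[9] A. Hegde, P. Kraus and E. Perlmutter, *General results for higher spin Wilson lines and entanglement in Vasiliev theory*, arXiv:1511.05555.

[10] P. Narayan and J. Yoon, *Chaos in three-dimensional higher spin gravity*, arXiv:1903.08761.

[11] J. David, S. Khetrapal and S. P. Kumar, *Local quenches and quantum chaos from higher spin perturbations*, arXiv:1707.07166.

[12] D. Wang and Z.-Y. Wang, *Higher-spin localized shocks*, arXiv:2409.19785.

[13] Y. Hikida and T. Uetoko, *Conformal blocks from Wilson lines with loop corrections*, arXiv:1801.08549.

[14] G. Kim and M. Yamazaki, *Late-time OTOCs in Toda conformal field theory*, arXiv:2611.33744.

[15] S. Jackson, L. McGough and H. Verlinde, *Conformal bootstrap, universality and gravitational scattering*, arXiv:1412.5205.

[16] H. Lam, T. Mertens, G. Turiaci and H. Verlinde, *Shockwave S-matrix from Schwarzian quantum mechanics*, arXiv:1804.09834.

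[17] M. Besken, A. Hegde, E. Hijano and P. Kraus, *Holographic conformal blocks from interacting Wilson lines*, arXiv:1603.07317.

[18] A. L. Fitzpatrick, J. Kaplan, D. Li and J. Wang, *Exact Virasoro blocks from Wilson lines and background-independent operators*, arXiv:1612.06385.

[19] V. Fateev and S. Lukyanov, *The models of two-dimensional conformal quantum field theory with $Z_n$ symmetry*, Int. J. Mod. Phys. A 3 (1988) 507.

[20] P. Bouwknegt, J. McCarthy and K. Pilch, *Quantum group structure in the Fock space resolutions of $\widehat{sl}(n)$ representations*, Commun. Math. Phys. 131 (1990) 125.

[21] C. Gómez and G. Sierra, *The quantum symmetry of rational conformal field theories*, Nucl. Phys. B 352 (1991) 791.

[22] C. Ramírez, H. Ruegg and M. Ruiz-Altaba, *The contour picture of quantum groups: conformal field theories*, Nucl. Phys. B 364 (1991) 195.

[23] A. Varchenko, *Multidimensional Hypergeometric Functions and Representation Theory of Lie Algebras and Quantum Groups*, World Scientific (1995).

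[24] I. Coman, E. Pomoni and J. Teschner, *Toda conformal blocks, quantum groups, and flat connections*, arXiv:1712.10225.

[25] S. Khoroshkin and V. Tolstoy, *Universal R-matrix for quantized (super)algebras*, Commun. Math. Phys. 141 (1991) 599.

[26] B. Feigin and E. Frenkel, *Integrals of motion and quantum groups*, arXiv:hep-th/9310022.

[27] M. Gutperle and P. Kraus, *Higher spin black holes*, arXiv:1103.4304.

[28] J. de Boer and J. Jottar, *Thermodynamics of higher spin black holes in AdS$_3$*, arXiv:1302.0816.

[29] T. Anous and J. Sonner, *Phases of scrambling in eigenstates*, arXiv:1903.03143.

[30] V. Fateev and A. Litvinov, *Correlation functions in conformal Toda field theory I*, arXiv:0709.3806.
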